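# Conductor exponents for Frey varieties of arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the inertial types and conductor exponents of the two-dimensional Galois representations in Darmon's program. For every prime signature the answer holds at every finite place, over every number field containing the field of definition, and for every parameter and quadratic twist. It is given by explicit Kummer characters and, above 2, by an explicit elliptic curve. This extends a theorem of Azon, Curcó-Iranzo, Khawaja, Maistret and Mocanu on three hyperelliptic families at odd places. For composite exponents the same formulas hold in every residue characteristic $q\ge7$. The cases left over at $q=2,3,5$ are covered by a finite, less explicit formula.

## 1. Introduction

Let $V$ be an $\ell$-adic representation of the absolute Galois group of a number field. Its conductor exponent at a place $\mathfrak q\nmid\ell$ depends only on the restriction of $V$ to inertia, called its *inertial type*. When $V$ comes from a Frey variety, these exponents fix the levels of the Hilbert newforms that must be eliminated in the modular method.

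The authors of [ACKMM] computed the exponents at odd places for three families of Frey hyperelliptic curves, using cluster pictures [DDMM]. A general Frey variety comes instead from a cyclic cover of the line whose degree is divisible by the fixed exponents of the signature. At a place dividing this degree, the cluster picture of the branch points no longer determines the reduction. We show that the missing components of the special fibre lie around the critical points of the function defining the cover, and we compute the action of inertia on them.

### 1.1. Setup

Fix compatible primitive roots of unity $\zeta_k$, viewed both in $\overline{\mathbb Q}_\ell$ and in the algebraic closure of the ground field.

**Definition 1.1.** Let $a,b\in\mathbb Q/\mathbb Z$ have orders $m,n$, with $a\ne\pm b$. Let $K$ contain $\mathcal K=\mathbb Q(\zeta_m)^+\mathbb Q(\zeta_n)^+$, and let $t\in K\setminus\{0,1\}$. Let $Y$ be the smooth projective model of
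$$u^m+u^{-m}+2=t\,(w^n+w^{-n}+2).$$
For $\sigma\in G_K$ define signs by $\sigma\zeta_m=\zeta_m^{\epsilon_a(\sigma)}$ and $\sigma\zeta_n=\zeta_n^{\epsilon_b(\sigma)}$, taking $+1$ when the order is at most 2. The *twisted action*
$$(u,w)\mapsto(\sigma(u)^{\epsilon_a(\sigma)},\sigma(w)^{\epsilon_b(\sigma)})$$
commutes with $\mu_m\times\mu_n$. We write $V=V_{a,b}(t)$ for the eigenspace of $H_1(Y_{\overline K},\overline{\mathbb Q}_\ell)$ for the character $\chi(\zeta,\zeta')=\zeta^{ma}\zeta'^{\,nb}$, with the twisted action. It has dimension 2.

Up to quadratic twist, $V$ realises the hypergeometric motive $\mathcal H((a,-a),(b,-b)\mid t)$; compare (4.1) with [PV, §2.2]. The Frey varieties of Darmon's program [Da] have $m,n$ equal to $1,2,4$, an odd prime or twice an odd prime [MPV, Table 1.1]. By Lemma 4.1,
$$V_{a,b}(t)\cong V_{a,-b}(t)\cong V_{b,a}(1/t),\qquad V_{a+\frac12,\,b+\frac12}(t)\cong V_{a,b}(t)\otimes(\text{character of }\sqrt t).\tag{1.1}$$

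**Example 1.2.** Up to quadratic twist, the curves $C_r^+$, $C_r^-$ and $C_r$ of [ACKMM] correspond to $(a,b)=(\frac kr,0)$, $(\frac kr,\frac12)$ and $(\frac kr+\frac12,\frac kr)$. See Appendix A.

**Notation 1.3.** From now on $K$ is a finite extension of $\mathbb Q_q$, with $q\ne\ell$, normalised valuation $v$ and inertia group $I$. Fix $\pi$ with $\pi^{q-1}=-q$. For $\gamma\in\mathbb Q/\mathbb Z$ of order $k$ and $x\in\overline K^\times$, put
$$\kappa_\gamma(x):\ \sigma\longmapsto\bigl(\sigma(x^{1/k})^{\epsilon_\gamma(\sigma)}/x^{1/k}\bigr)^{k\gamma}.$$
This is a character of the group of those $\sigma$ with $\sigma\zeta_k=\zeta_k^{\epsilon_\gamma(\sigma)}=\zeta_k^{\pm1}$ and $\sigma(x)^{\epsilon_\gamma(\sigma)}=x$. Where $\epsilon_\gamma=1$ it is the usual Kummer character.

### 1.2. Main results

Suppose first that $q$ is odd or $mn$ is odd. Let $\alpha,\beta\in\mathbb Z[1/q]\cap(-\frac12,\frac12)$ be such that $a-\alpha$ and $b-\beta$ have order prime to $q$. By (1.1) we may assume that $v(t)\ge0$, and that $\alpha\ne-\beta$ unless both vanish. Write $\gamma^*=\gamma/\pi$ for $\gamma\ne0$, and $0^*=1$. Put
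$$t_0=t(\alpha^*)^2,\qquad t_1=(1-t)(\alpha+\beta)^*(\alpha-\beta)^*,$$
$$z^2=\frac{\beta^2-t\alpha^2}{1-t},\qquad U_0=\frac{z+\alpha}{z-\alpha},\qquad W_0=\frac{z-\beta}{z+\beta}.$$

**Theorem 1.4.** Take the first row of the table whose condition holds. It defines a subgroup $I'\subseteq I$ of index at most 2 and a character $\lambda$ of $I'$.

| Row | Condition | $I'$ | $\lambda$ |
|---|---|---|---|
| A | $v(t)=0$, $v(t_1)\ge0$ | $I$ | $\epsilon_a\epsilon_b$ |
| B | $v(t)>0$, $\beta=0$, $v(t_0)\ge0$ | $I$ | $\kappa_a(-1)\,\kappa_b(t_0)$ |
| C | $\alpha=\beta\ne0$ | stabiliser of $\pi$ | $\kappa_b(t)\,\kappa_{a-b}(t_1)$ |
| D | $v(z)>v(\beta)$, $v(z^3(1-t))\ge v(\pi\beta^2)$ | $I$ | $\kappa_a(-1)\,\kappa_b(-1)\,\kappa_{1/3}(\pi^2\beta(1-t))$ |
| E | otherwise | stabiliser of $\pi z$ | $\epsilon_a\epsilon_b\,\kappa_{1/2}((\alpha^2-\beta^2)\pi z)\,\kappa_a(U_0)\,\kappa_b(W_0)$ |

In rows D and E assume the following:

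$(*)$ if $q\in\{3,5\}$ divides both $m$ and $n$, then $q^2$ divides neither.

Let $\psi$ be a character of $G_K$ of order at most 2, and let $\mathrm{Sp}$ be the non-trivial unipotent representation of $I$ of dimension 2.

1. In row A with $v(t_1)>0$, and in row B with $v(t_0)>0$ and $2b=0$, we have $V|_I\cong\lambda\otimes\mathrm{Sp}$ and $\mathfrak n(V\otimes\psi)=\max\{1,2\mathfrak n(\lambda\psi)\}$.
2. In all other cases with $I'=I$, we have $V|_I\cong\lambda\oplus\lambda^{-1}$ and $\mathfrak n(V\otimes\psi)=2\mathfrak n(\lambda\psi)$.
3. If $I'\ne I$, we have $V|_I\cong\operatorname{Ind}_{I'}^I\lambda$ and $\mathfrak n(V\otimes\psi)=1+\mathfrak n(\lambda\psi)$, the last exponent being taken over the quadratic extension.

**Theorem 1.5.** Let $q=2$, let $n$ be odd, and let $t$ be arbitrary. If $m\equiv2\pmod4$, put $t_0=t/16$ and $E:y^2=x(x-1)(x-t)$. If $m=4$, put $t_0=t/64$ and $E:y^2=x(x^2-4x+4-4t)$. Then $V|_I\cong V_\ell(E)|_I$, except in two cases:

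1. $b\ne0$ and $v(t_0)>0$, where we put $\lambda=\kappa_b(t_0)$;
2. $m\notin\{2,4\}$ and $v(16t)<0$, where we put $\lambda=\kappa_{a-1/2}(16t)$.

In these cases $V|_I\cong\eta\lambda\oplus\eta\lambda^{-1}$, with $\eta=\kappa_{1/2}(-c_6(E))$. Thus $\mathfrak n(V\otimes\psi)$ is the conductor exponent of the twist of $E$ by $\psi$, or is $2\mathfrak n(\eta\lambda\psi)$, respectively.

Combining these theorems with (1.1) gives the following.

**Corollary 1.6.** Suppose that each of $m,n$ is squarefree or equal to 4, as holds for every prime signature. Then Theorems 1.4 and 1.5 give the inertial type and conductor exponent of every quadratic twist of $V_{a,b}(t)$. This holds for every $t$ and at every finite place of every number field containing $\mathcal K$.

Here are the values for Darmon's even family of signature $(r,r,p)$.

**Corollary 1.7.** Let $r\ge5$ be prime and $K=\mathbb Q_r(\zeta_r+\zeta_r^{-1})$. Let $a=i/r$ and $b=j/r$ with $0<i,j<r/2$ and $i\ne j$, and let $t\in\mathbb Z_r\setminus\{0,1\}$. Then
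$$\mathfrak n(V)=\begin{cases}1&\text{if }v_r(1-t)\ge3,\\ 3&\text{if }v_r(1-t)=2,\\ (r+5)/2&\text{if }v_r(1-t)=1,\\ 2&\text{if }t\equiv j^2/i^2\pmod r,\\ r+2&\text{if }r\nmid v_r(t).\end{cases}$$
In the remaining cases $\mathfrak n(V)=2$ if $U_0^iW_0^j$ is an $r$-th power in $\mathbb Q_r^{\rm unr}$, and $\mathfrak n(V)=3$ if it is not.

The method applies to any cyclic cover of the line. If there are $s$ branch points and $q\ge2s-1$, wild inertia acts through the characters of the fibres over $s-2$ critical points (Corollary 3.5). This includes the four-point covers underlying all rank two hypergeometric motives, for $q\ge7$.

**Remark 1.8.** We have no table in rows D and E when $(*)$ fails. Nor do we have one at $q=2$ when $4$ divides $m$ or $n$ and Theorem 1.5 does not apply after using (1.1). In these cases Theorems 3.2 and 3.6, which need no hypothesis on $q$, still give the conductor exponent. They express it through the zeros of explicit polynomials of large degree.

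### 1.3. Related work

The hyperelliptic families were treated in [BCDF] and [ACKMM]. Azon [Az] and Cazorla García–Villagra Torcomian [CV] allowed coefficients in the equation. Even places were studied in [Az] and [ChV], under 2-adic restrictions for the families of odd degree.

For general signatures, the tame places were treated by Golfieri–Pacetti [GP]. Wild places for distinct prime exponents were reached in [CV] and [PV] through congruences with hyperelliptic curves. Mocanu, Pacetti and Villagra Torcomian [MPV, Theorem 4.3] found a dihedral type when $\alpha=0$, $t$ is rational and $t(1-t)$ is a unit; its wild character appears in row E.

Congruences modulo primes other than $q$ do not change $\alpha$ and $\beta$, and the families $C_r^\pm,C_r$ satisfy $\alpha\beta(\alpha^2-\beta^2)=0$. So that method does not reach Corollary 1.7 or row D. Superelliptic curves with $q$ prime to the degree are treated in [BW], [Sp] and [LP].

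Several ideas below come from earlier work.

- Coleman–McCallum [CM] centred the reduction at the critical point in the case of three branch points.
- Lehr–Matignon [LM] located components of covers of degree $q$ by an auxiliary polynomial.
- Witt vectors were used to compute radii of convergence in [Pu] and [Ri].
- The descent by involutions follows [Da] and [GPR].

### 1.4. Overview

Section 2 reviews semistable reduction and the depth of a cover. In Section 3 we express the action of inertia in terms of the depth, and then compute the depth. Section 4 applies this to $V_{a,b}(t)$. Appendix A recovers the main theorem of [ACKMM].

## 2. Notation and Background

### 2.1. Notation

We normalise $|q|=q^{-1}$, write $\log$ for $\log_q$, and put $\log^+=\max(0,\log)$. The wild inertia group is $P$. The conductor exponent of a representation is $\mathfrak n(V)=\operatorname{codim}V^I+\operatorname{Sw}(V)$. Congruences between functions are taken modulo the maximal ideal.

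### 2.2. Cyclic covers and semistable reduction

In Sections 2 and 3, $X$ is a smooth conic over $K$ and $Y\to X$ is a Galois cover with constant cyclic group $G$ of order $N$. We do not require $Y$ to be geometrically connected. The branch locus $S$ has at least three points. Over $\overline K$ the cover is $y^N=f$, and we put $a_e=\operatorname{ord}_ef$ for $e\in S$. Let $\chi$ be a faithful character of $G$ and $V=H_1(Y_{\overline K},\overline{\mathbb Q}_\ell)_\chi$. Then $\dim V=|S|-2$.

We work on the Berkovich line $X^{\rm an}$ over $\mathbb C_q$. The letter $\xi$ always denotes a point of type 2, that is, a closed disc. Its residue curve $X_\xi$ is a projective line. The closed points of $X_\xi$ are the *directions* at $\xi$, which are the open discs $B$ making up $X^{\rm an}\setminus\{\xi\}$. We write:

- $\Sigma_\xi$ for the set of directions meeting $S$;
- $Y_\xi$ for the disjoint union of the residue curves above $\xi$;
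- $\Gamma$ for the tree spanned by $S$, which encodes its cluster picture.

The curve $Y$, marked by the points above $S$, has a minimal semistable vertex set [BPR, Theorem 4.22]. It contains all points of positive genus and meets no open disc free of marked points. Its image is a semistable vertex set for $(X,S)$. We may enlarge it by the preimage of any finite Galois-stable set of points $\xi\in\Gamma$.

Let $\mathcal T$ be the $\chi$-part of the first homology of the skeleton of $Y$. As a representation of $I$, the space $V$ is filtered with graded pieces
$$\mathcal T,\qquad\bigoplus_\xi H_1(Y_\xi)_\chi,\qquad\mathcal T,$$
and monodromy identifies the two outer pieces [DDM]. Hence
$$\mathfrak n(V)=\mathfrak n(V^{\rm ss})+\dim\mathcal T^I.\tag{2.1}$$

### 2.3. The depth of a cover

Choose a coordinate $x$ with $\infty\in S$, and let $r(\xi)$ be the radius of $\xi$. Let $\mathbf C\supset\mathbb C_q$ be a complete algebraically closed field, with valuation ring $\mathcal O$, containing a generic point $c$ of $\xi$. This means that $|g(c)|=|g|_\xi$ for all $g\in\mathbb C_q(x)$.

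Let $R\le r(\xi)$ be the largest radius of an open disc about $c$ on which $f^{1/N}$ converges. The *depth* is $\delta(\xi)=\log(r(\xi)/R)$. It does not depend on the coordinate, and it is continuous along segments. We call $\xi$ *étale* if $\delta(\xi)=0$.

Choose rational numbers $\alpha_e\equiv a_e/N\pmod{\mathbb Z_{(q)}}$ with sum zero. Let $\omega$ be the differential with at most simple poles and residues $\alpha_e$, and put $\|\omega\|_\xi=r(\xi)\,|\omega/dx|_\xi$. For $0<|\varpi|\le r(\xi)$ put $x_e=\varpi/(c-e)$. Then
$$R\ge|\varpi|\iff\prod_{e\ne\infty}(1-x_eT)^{\alpha_e}\in\mathcal O[[T]].\tag{2.2}$$

We use three facts.

**(D1)** The point $\xi$ is étale if and only if $G$ acts faithfully on $Y_\xi$. In that case the cover splits over every direction outside $\Sigma_\xi$. Indeed, faithfulness gives this splitting by purity of the branch locus, and splitting over one direction forces faithfulness.

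**(D2)** If $\xi$ is étale, the slope $s_B$ of $\delta$ in a direction $B$ equals the Swan conductor at $B$ of $\chi$, viewed as a character of the cover $Y_\xi\to X_\xi$. This is the theorem of Matsuda, Crew and Tsuzuki that irregularity equals the Swan conductor [Ts], [Ke, Theorem 5.23].

**(D3)** If $\xi$ is étale, then $\sum_{e\in B}\alpha_e\in\mathbb Z_{(q)}$ for every direction $B$. Indeed, the coefficient of $T$ in (2.2) shows that $\|\omega\|_\xi\le1$.

## 3. Cyclic covers of the line

### 3.1. The action of inertia

**Definition 3.1.** For étale $\xi$ put
$$\mu(\xi)=|\Sigma_\xi|-2+\sum_{B\in\Sigma_\xi}s_B.$$
We call $\xi$ *principal* if $\mu(\xi)>0$. Fix a Galois-invariant point $\xi_0\in\Gamma$, for instance the centre of the tree. Let $\mathcal P$ consist of the principal points, together with $\xi_0$ if it is étale.

Let $\xi$ be étale, and suppose that $\sigma\in I$ fixes a direction $B\notin\Sigma_\xi$. Then $\sigma$ permutes the $N$ discs above $B$ as some $g\in G$ does, and we put $\chi_B(\sigma)=\chi(g)$. If $\sigma$ fixes a point of $B$, this is read off from the fibre over that point.

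Suppose instead that $B\in\Sigma_\xi$ has $s_B=0$ and is fixed by an element $\sigma$ of order $q$ on $X_\xi$. Let $\xi'$ be the point at distance $Nq^{-j}$ from $\xi$ along $B$, for large $j$. We put $\chi_B(\sigma)=\chi_{B'}(\sigma)$ for any $B'\notin\Sigma_{\xi'}$.

**Theorem 3.2.** We have $\sum_{\xi\in\mathcal P}\mu(\xi)=\dim V$. For $\sigma\in I$,
$$\operatorname{tr}(\sigma\mid V)=\sum_{\xi\in\mathcal P,\ \sigma\xi=\xi}\tau_\xi(\sigma),$$
where $\tau_\xi(\sigma)$ is given as follows.

1. If $\sigma$ is trivial on $X_\xi$, it is $\mu(\xi)\chi_B(\sigma)$ for any $B\notin\Sigma_\xi$.
2. If $\sigma$ has order $>1$ and prime to $q$ on $X_\xi$, it is $-\sum\chi_B(\sigma)$, summed over the fixed directions $B\notin\Sigma_\xi$.
3. If $\sigma$ has order $q$ on $X_\xi$, with fixed direction $B$, it is $-2\chi_B(\sigma)$ if $B\notin\Sigma_\xi$. For $B\in\Sigma_\xi$ it is $-\chi_B(\sigma)$ if $s_B=0$, and $0$ if $s_B>0$.

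Call $\xi$ *split* if it has $N$ preimages. Equivalently, $\delta$ vanishes near $\xi$ and $N\mid\sum_{e\in B}a_e$ for all $B$. In any sufficiently fine Galois-stable subdivision of $\Gamma$,
$$\operatorname{tr}(\sigma\mid\mathcal T)=\sum_{\mathfrak e}\chi_{\mathfrak e}(\sigma)-\sum_\xi\chi_\xi(\sigma).$$
The sums run over the split edges and split vertices fixed by $\sigma$, and the characters record the action on their $N$ preimages.

*Proof.* Let $\mathcal V$ be the image of the minimal vertex set, enlarged by $\xi_0$ and by any finite Galois-stable set of points of $\Gamma$. No edge is reversed by $I$, since $\xi_0$ is fixed.

Let $Y_\xi^\circ$ be $Y_\xi$ with the directions of the skeleton removed. By §2.2, $-\operatorname{tr}(\sigma\mid V)$ is the sum, over the fixed $\xi\in\mathcal V$, of the alternating traces on the $\chi$-parts of $H_c^*(Y_\xi^\circ)$. We let automorphisms act covariantly. The marked points contribute nothing, since their stabilisers in $G$ are non-trivial. By (D1), non-étale vertices contribute nothing either.

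Let $\xi\in\mathcal V$ be étale. By (D1) and minimality, the skeleton leaves $\xi$ exactly along $\Sigma_\xi$. By (D2) and the Grothendieck–Ogg–Shafarevich formula, the $\chi$-part has Euler characteristic $-\mu(\xi)$. In case (1), $\sigma$ acts on $Y_\xi$ as an element of $G$, which gives the stated term.

In the other cases, apply the Lefschetz formula to each $g^{-1}\sigma$ and average against $\chi(g)$. Let $B$ be a fixed direction. Its multiplicity $i_B$ as a fixed point is $1$ in case (2) and $2$ in case (3). Let $G_0$ be the stabiliser of a point above $B$. The $g$ for which $g^{-1}\sigma$ fixes this point form a coset of $G_0$. By [Se, IV, Proposition 3], the multiplicities $i(g)$ of these fixed points sum to $|G_0|\,i_B$.

If $B\notin\Sigma_\xi$, then $G_0=1$ and $B$ contributes $i_B\chi_B(\sigma)$. If $B\in\Sigma_\xi$, the point has been removed, and $B$ contributes
$$|G_0|^{-1}\sum_g\chi(g)\,(i(g)-1).$$
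This vanishes when $i_B=1$.

When $i_B=2$, write $G_0=G_1\times G'$ with $G_1$ the $q$-part. The non-zero terms come from the lifts acting trivially on the tangent space, and these form a coset of $G_1$. Each such $i(g)-1$ is a multiple of $|G'|$, because the lift commutes with $G'$. The terms sum to $|G_0|$, so each equals $|G'|$. The contribution therefore vanishes unless $G_1=1$, that is, unless $s_B=0$.

If $G_1=1$, the contribution is $\chi(g)$ for the unique such $g$. Now $g^{-1}\sigma$ multiplies a parameter of the annulus at our point by a function congruent to 1. The points above $\xi'$ lie at a distance in $\mathbb Z[1/q]$ from those above $\xi$. Hence $g^{-1}\sigma$ is the identity on $Y_{\xi'}$, and $\chi(g)=\chi_B(\sigma)$.

Next, the étale vertices outside $\mathcal P$ contribute zero. If $|\Sigma_\xi|=2$, then $\sigma$ fixes both directions because $\xi\ne\xi_0$, and (1) or (2) gives zero. If $\Sigma_\xi=\{B\}$ and $s_B=1$, the $\chi$-part of the cohomology vanishes. The case $\Sigma_\xi=\{B\}$ with $s_B=0$ cannot occur. It would place $\xi$ in a direction, free of $S$, at a neighbouring étale point, contradicting minimality.

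A principal point outside $\Gamma$ has a curve of positive genus above it, so it lies in $\mathcal V$. Principal points on $\Gamma$ may be added to $\mathcal V$. Taking $\sigma=1$ shows that $\mathcal P$ is finite and gives the first two assertions.

Finally, only split cells contribute to the $\chi$-part of the chain complex of the skeleton. By the above they lie over $\Gamma$. The $\chi$-part of $H_0$ vanishes because the cover is ramified, and the formula for $\mathcal T$ follows. $\square$

### 3.2. The depth in terms of critical points

**Lemma 3.3.** Let $x_0=0,x_1,\dots,x_d\in\mathcal O$ be distinct, with $q>2d$. Let $\alpha_0,\dots,\alpha_d\in\mathbb Q$ have sum zero. Suppose that, for every disc, the sum of the $\alpha_i$ with $x_i$ in the disc is zero or lies outside $\mathbb Z_{(q)}$. If $|\sum\alpha_ix_i^j|\le A\le1$ for all $j\ge1$, then $|\sum\alpha_ix_i^j|\le|j|A$ for all $j\ge1$.

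*Proof.* For a disc $D\subseteq\mathcal O$ of radius $\rho$ and a polynomial $g$, put $L_D(g)=\sum_{x_i\in D}\alpha_ig(x_i)$. We claim that
$$|L_D(g)|\le A\rho^{-d}\|g\|_D.\tag{3.1}$$
By shrinking $D$ slightly we may assume it closed. Let $Q_1$ and $Q_2$ be the products of $T-x_i$ over the $x_i$ outside and inside $D$. Let $Q$ be the remainder of the Weierstrass division of $g/Q_1$ by $Q_2$ on $D$. Then $\|Q\|_D\le\rho^{-\deg Q_1}\|g\|_D$ and $\deg Q<\deg Q_2$. Hence $\|Q_1Q\|_{\mathcal O}\le\rho^{-d}\|g\|_D$. Since $L_D(g)=L_{\mathcal O}(Q_1Q)$, the claim follows. In particular $L_D(1)=0$ whenever $\rho>\rho_0:=q^{-1/d}$.

Now take $g=T^j/j$, and let $g_c$ be the part of degree at least $d$ of its Taylor expansion at $c$. We show that $|L_D(g_c)|\le A$ for every disc $D$ of radius greater than $\rho_0$ and every $c=x_i\in D$. We use induction on the number of $x_i$ in $D$.

Suppose that all these points lie within $\rho_0$ of $c$, and shrink $D$ to radius $\rho_0$. The coefficient of degree $l$ in $g_c$ has absolute value at most $|l|^{-1}$. Also $\rho_0^{\,l-d}\le|l|$ for $l\ge d$, because $q>2d$. Thus $\|g_c\|_D\le\rho_0^d$, and (3.1) applies.

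Otherwise, shrink $D$ to the smallest closed disc containing these points, of radius $\rho>\rho_0$. Let $B\subset D$ be an open disc of radius $\rho$ containing a point $c'=x_{i'}$. The polynomial $g_c-g_{c'}$ has degree less than $d<q$, and its derivative has norm at most $\rho^{d-1}$ on $D$. So it is a constant plus a polynomial of norm at most $\rho^d$. The constant is killed by $L_B$. By (3.1) and induction, $|L_B(g_c)|\le A$. Summing over $B$ completes the induction.

Taking $D=\mathcal O$ and $c=0$ proves the lemma for $j\ge d$. For $j<d$ we have $|j|=1$. $\square$

**Proposition 3.4.** Assume one of the following.

1. We have $q\ge2|S|-1$, and the sum of the residues of $\omega$ in any disc is zero or lies outside $\mathbb Z_{(q)}$.
2. We have $\omega=\gamma\,d\log f_0$, where $\gamma\in\mathbb Q\setminus\mathbb Z_{(q)}$ and $f_0$ is a rational function of degree less than $q$.

Then $\delta(\xi)=\log^+(\|\omega\|_\xi/|\pi|)$ for every $\xi$.

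*Proof.* Take $|\varpi|=r(\xi)$ in (2.2). The series there is $\exp(-\sum_j\omega_jT^j/j)$, where $\omega_j=\sum\alpha_ex_e^j$. Since $c$ is generic, $|\omega_j|\le|\omega_1|=A$, where $A=\|\omega\|_\xi$.

If $A\le1$, we claim that $|\omega_j/j|\le A$. In case (1) this is Lemma 3.3. In case (2), let $F=f_0(c-\varpi T)/f_0(c)$. The function $F-1$ has fewer than $q$ zeros. So on every disc $|T|\le\rho<1$ its norm is attained by a term of degree less than $q$. Therefore
$$\|F-1\|\le\|F'\|=A/|\gamma|\le|\pi|.$$
The same bound then holds for the logarithm of $F$, which proves the claim.

If $A\le|\pi|$, the exponential therefore converges for $|T|<1$. Suppose that $A>|\pi|$. On a disc of radius slightly larger than $|\pi|/A$, the terms with $j\ge2$ are uniformly smaller than $|\pi|$. For $A\le1$ this follows from the claim, and for $A>1$ it follows from $|j|\ge|\pi|^{j-1}$. The radius of convergence is then that of $\exp(-\omega_1T)$, namely $|\pi|/A$. $\square$

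Residues as in (1) always exist. Consider $S$ and those clusters of $S\setminus\{\infty\}$, including singletons, on which $\sum a_e/N\in\mathbb Z_{(q)}$. Remove from each its proper subsets in this family, and choose the $\alpha_e$ to have sum zero on each of the resulting blocks.

If $\omega\ne0$, write $\operatorname{div}\omega=Z-S$, so that $Z$ is effective of degree $|S|-2$. The slope of $\log\|\omega\|$ in a direction $B$ is
$$|S\cap B|-\deg(Z\cap B)-1.\tag{3.2}$$
Under the hypotheses of Proposition 3.4, a principal point outside $\Gamma$ is therefore a closed disc with $\|\omega\|_\xi=|\pi|$. Its multiplicity $\mu(\xi)$ is the number of points of $Z$ in that disc.

**Corollary 3.5.** Assume Proposition 3.4(1) and $\omega\ne0$. Then
$$V|_P\cong\bigoplus_{c\in Z}\chi_c,$$
counted with multiplicity. Here $\chi_c$ is the character by which $P$ acts on the fibre over $c$ of the maximal subcover of $q$-power degree.

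*Proof.* Since $q>|S|$, the group $P$ fixes $S$ pointwise, hence fixes $\omega$, and hence fixes $Z$ pointwise. All of $\mathcal P$ lies on the tree $\Gamma'$ spanned by $S\cup Z$. So Theorem 3.2(1) applies at every point of $\mathcal P$.

Let $\Delta$ be a component of the closure of the étale locus in $\Gamma'$. By (D2), the $q$-power subcover splits over each open edge of $\Delta$. Hence the characters $\chi_B|_P$ and $\chi_c$ all agree along $\Delta$. Every $c\in Z$ lies in some $\Delta$, since $\|\omega\|$ tends to zero at $c$.

It remains to see that the multiplicities of the principal points in $\Delta$ sum to $\deg(Z\cap\Delta)$. This was noted above when $\Delta$ does not meet $\Gamma$. Otherwise, suppose that $\Gamma$ leaves $\Delta$ along $B_1,\dots,B_k$. Then
$$\sum_{\xi\in\Delta\cap\Gamma}(|\Sigma_\xi|-2)=k+|S\cap\Delta|-2.$$
Adding the slopes (3.2) gives $|S|-2-\sum_i\deg(Z\cap B_i)=\deg(Z\cap\Delta)$. $\square$

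### 3.3. The depth in every residue characteristic

Let $q^k$ exactly divide $N$. If $k=0$ then $\delta=0$, so suppose $k\ge1$ and put $\zeta=\zeta_{q^k}$. In the ring $\mathbb W_k$ of Witt vectors of length $k$, with Teichmüller map $[\,\cdot\,]$, put
$$\Omega=(\Omega_0,\dots,\Omega_{k-1})=\frac{\sum_{e\ne\infty}a_e\,[(x-e)^{-1/q^k}]}{[\zeta]-1}.$$
Let $\Phi_j$ be the product of the $\Omega_j$ over all $M$ choices of the $q^k$-th roots. It is a rational function with poles only in $S$.

**Theorem 3.6.** For every $\xi$,
$$\delta(\xi)=\max_{0\le j<k}\ \log^+\Bigl(r(\xi)\,|\Phi_j|_\xi^{\,q^{k-j}/M}\Bigr).$$
Every principal point outside $\Gamma$ is a disc containing a zero of some non-zero $\Phi_j$.

*Proof.* By the Artin–Hasse decomposition of $1+T\mathcal O[[T]]$, condition (2.2) is equivalent to
$$\sum a_e[x_e]^i\in q^k\mathbb W(\mathcal O)\qquad\text{for all $i$ prime to $q$}.\tag{3.3}$$

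We first show that $i=1$ suffices. Since $c$ is generic, the condition for $i=1$ persists on the open disc of radius $|\varpi|$ about $c$. That is,
$$\sum a_e[x_e/(1-x_eT)]\in q^k\mathbb W(\mathcal O[[T]]).$$
From the $j$-th ghost component, extract the coefficient of $T^{(i-1)q^j}$. This operation sends the $l$-fold Verschiebung of $[yT^d]$ either to zero or to that of $[y]$. Hence it maps $\mathbb W(\mathcal O[[T]])$ additively into $\mathbb W(\mathcal O)$.

It sends $[x_e/(1-x_eT)]$ to $\gamma[x_e]^i$, where $\gamma$ is the image of $[1/(1-T)]$. The first component of $\gamma$ is 1, so $\gamma$ is a unit. This proves (3.3) for all $i$.

Next let $\mathbb A=\mathbb W(\mathcal O^\flat)$, with Frobenius $\varphi$. Extend $\zeta$ and the chosen roots to compatible systems $\varepsilon$ and $x_e^\flat$. Put $\nu=[\varepsilon]-1$, $\nu_l=\varphi^{-l}\nu$ and $\beta=\sum a_e[x_e^\flat]$. By [BMS, §3], there is a surjection $\mathbb A\to\mathbb W_l(\mathcal O)$ with kernel $(\nu/\nu_l)$ which sends $[x_e^\flat]$ to $[x_e]$.

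Thus (3.3) says that $\nu_l\beta/\nu\in\mathbb W_k(\mathcal O^\flat)$ for all $l$. The norm $\|(y_j)\|=\max|y_j|^{1/q^j}$ on $\mathbb W_k(\mathbf C^\flat)$ is submultiplicative, and $\|\nu_l^{-1}\|\to1$. So the condition is equivalent to $\beta\in(q^k,\nu)$.

Since $\nu/\nu_k\equiv q^k\pmod{\nu_k}$, this is equivalent to $\varphi^{-k}\beta\in(\nu_k,\nu/\nu_k)$. In $\mathbb W_k(\mathcal O)$ it reads
$$\sum a_e[x_e^{1/q^k}]\in([\zeta]-1)\,\mathbb W_k(\mathcal O),$$
which says that $|\varpi|\,|\Omega_j(c)|^{q^{k-j}}\le1$ for all $j$.

Changing the choice of roots adds to $\Omega(c)$ a vector of norm at most $r(\xi)^{-1/q^k}$. If $\delta(\xi)>0$, this is smaller than $\|\Omega(c)\|$. So the components attaining the norm, and their absolute values, do not depend on the choice. The formula follows.

At a principal point outside $\Gamma$, the outward slope of $\delta$ is at least 2, while that of $\log r$ is 1. Hence some $|\Phi_j|$ increases outwards, and that $\Phi_j$ has a zero in the disc. $\square$

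Thus $\delta$ is determined by $S$ and the zeros of the $\Phi_j$. Theorem 3.2 and (2.1) then give $\mathfrak n(V)$ for any cyclic cover.

## 4. The family $V_{a,b}(t)$ associated to the signature $(m,n,p)$

### 4.1. Branch points and critical points

Return to Definition 1.1. Put $U=u^m$, $W=w^n$, $x=(U-1)/(U+1)$ and $y=(W-1)/(W+1)$. The quotient of $Y$ by $\mu_m\times\mu_n$ is the conic
$$X:\ 1-y^2=t(1-x^2).$$
In the coordinate $h=(1+y)/(1-x)$ we have
$$U=\frac{h(h-1)}{h-t},\qquad W=\frac{h(h-t)}{t(h-1)},\qquad U^aW^b=t^{-b}h^{a+b}\Bigl(\frac{h-1}{h-t}\Bigr)^{a-b}.\tag{4.1}$$
We apply Section 3 to $Y/\ker\chi\to X$ with the twisted Galois action. Here $S=\{0,1,t,\infty\}$.

Let $\iota_u$ and $\iota_w$ invert $u$ and $w$ respectively. They send $h$ to $h/U$ and $h/W$. On $S$, the first exchanges $0\leftrightarrow t$ and $1\leftrightarrow\infty$, and the second exchanges $0\leftrightarrow1$ and $t\leftrightarrow\infty$. Their product $\iota$ sends $h$ to $t/h$.

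**Lemma 4.1.** The isomorphisms (1.1) hold, and $\det V$ is trivial on $I$.

*Proof.* The first two isomorphisms are induced by $\iota_w$ and by exchanging $u$ and $w$. For the third, replace $m,n$ by their least common multiples with 2. The function $\sqrt t\,u^{m/2}w^{n/2}/h$ then takes the values $\pm1$ and is invariant under $\iota_u$ and $\iota_w$. Multiplication by it exchanges the two eigenspaces, and Galois acts on it through the character of $\sqrt t$.

The involution $\iota$ commutes with Galois and exchanges the $\chi$- and $\chi^{-1}$-eigenspaces. So the Weil pairing gives a perfect alternating pairing $\langle\,\cdot\,,\iota\,\cdot\,\rangle$ on $V$, and $\det V$ is cyclotomic. $\square$

We take
$$\omega=\alpha\,d\log U+\beta\,d\log W=2(\alpha y+\beta x)\,\frac{dx}{y(1-x^2)}.\tag{4.2}$$

If $\alpha=0$, then $\epsilon_a$ is trivial on $I$, and likewise for $\beta$ and $\epsilon_b$. Suppose that $q$ is odd and $(\alpha,\beta)\ne(0,0)$. Then $\sigma\pi=\epsilon(\sigma)\pi$ for a sign $\epsilon$, which equals $\epsilon_a$ if $\alpha\ne0$ and equals $\epsilon_b$ if $\beta\ne0$. Hence $\omega/\pi$ is invariant under $I$.

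The part of order prime to $q$ of $\chi_B$ is easy to read off, because roots of order prime to $q$ of a function congruent to 1 have a distinguished branch. The factor coming from $U$ behaves as follows.

- If $U\equiv\pm1$ on $B$, it is the prime-to-$q$ part of $\kappa_a(\pm1)$.
- If $\epsilon_a(\sigma)=1$, it is the prime-to-$q$ part of $\kappa_a(U_1)$, for any $U_1$ fixed by $\sigma$ with $|U_1|=|U|$ on $B$.

The same holds for $W$. We use this below without further comment.

### 4.2. Étale points on the tree of branch points

The tree $\Gamma$ consists of four legs and a central segment, which may be a single point. By (D3), a leg whose residue is not in $\mathbb Z_{(q)}$ contains no étale point.

**Lemma 4.2.**

1. Let $|t|=1$, with $\alpha,\beta$ as in Theorem 1.4. The central segment consists of the discs $|h-1|\le\rho$ with $|1-t|\le\rho\le1$. Its étale part is
$$|(\alpha-\beta)^*(1-t)|\le\rho\le|(\alpha+\beta)^*|^{-1}.$$
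2. Let $|t|<1$, with $q$ arbitrary and $\alpha,\beta\in\mathbb Z[1/q]\cap(-\frac12,\frac12]$. The central segment consists of the discs $|h|\le\rho$ with $|t|\le\rho\le1$. If $2\beta\notin\mathbb Z$, it has no étale point. If $\beta=0$, its étale part is
$$|t\alpha^*|\le\rho\le|\alpha^*|^{-1}.$$

At an end of the étale part which lies in the interior of the segment, $\delta$ has slope 1.

*Proof.* If the segment is a point, use (D3). Otherwise, in (1), apply Proposition 3.4(2) to the factors $h^{\alpha+\beta}$ and $((h-1)/(h-t))^{\alpha-\beta}$. Their depths are
$$\log^+\bigl(|\alpha+\beta|\rho/|\pi|\bigr)\qquad\text{and}\qquad\log^+\bigl(|(\alpha-\beta)(1-t)|/(\rho|\pi|)\bigr).$$
The depth of the product is the larger of the two where they differ, and hence everywhere by continuity.

In (2), the residue on the segment is $\pm2\beta$, so (D3) gives the first assertion. If $\beta=0$, argue as in (1) with $-U=(1-h)(1-t/h)^{-1}$. $\square$

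### 4.3. Conductor exponents at odd places

*Proof of Theorem 1.4.* The conductor formulas follow from the inertial types, using in (3) the formula for induction through a tame quadratic extension. If $q=2$, then $\alpha=\beta=0$ and only rows A and B occur. So the cover has a non-trivial $q$-part only when $q$ is odd.

**Row A.** Suppose that $|t_1|<1$. The interior of the segment in Lemma 4.2(1) is split, so $\dim\mathcal T=1$ and $V|_I\cong\mathcal T\otimes\mathrm{Sp}$. By Lemma 4.1, $\mathcal T$ has order at most 2, so the $q$-part of the cover does not contribute to it. On the open segment $U\equiv W\equiv1$, so the rest of the cover does not contribute either. Hence $\mathcal T$ is the orientation character of the segment, which is $\epsilon_a\epsilon_b$.

Suppose that $|t_1|=1$. The segment has a single étale point $\xi$, and $\mu(\xi)=2$. There is no split point. The group $P$ acts trivially on $X_\xi$, hence on $V$ by scalars, hence trivially by Lemma 4.1. So we may take $\sigma$ of order prime to $q$.

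If $\epsilon_a(\sigma)=\epsilon_b(\sigma)=1$, then $\sigma$ fixes the coordinate $(\alpha+\beta)^*(h-1)$. Since $U$ and $W$ are units at $\xi$, the trace is 2.

Otherwise $\alpha\ne\beta$. Indeed, if $\alpha=\beta\ne0$, then $|t_1|=1$ forces $v(\pi)\in\mathbb Z$, so that $\epsilon$ is unramified. Thus $\xi$ lies in the interior of the segment, where $U\equiv W\equiv1$.

If both signs are $-1$, then $\sigma$ again fixes the reduction of $(\alpha+\beta)^*(h-1)$, and the trace is 2. If the signs differ, $\sigma$ exchanges the two directions in $\Sigma_\xi$, and Theorem 3.2(2) gives the trace $-2$. This proves row A.

**Row B.** The principal points are the end $\xi_1$, at $\rho=|\alpha^*|^{-1}$, of the segment in Lemma 4.2(2), and its image $\iota_w\xi_1$. They have multiplicity 1, or they coincide and have multiplicity 2.

Both are fixed by $I$, since $\epsilon_b$ is trivial on $I$. The reduction of $\alpha^*h$ is fixed as well: if $\epsilon_a(\sigma)=-1$, then $h/U\equiv-h$ and $\sigma\pi=-\pi$. So Theorem 3.2(1) applies at both points.

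At these points $|W|=|t_0|^{\mp1}$ and $U$ is a unit, with $U\equiv-1$ if $\alpha\ne0$. So the prime-to-$q$ parts of the two characters are $\kappa_a(-1)\kappa_b(t_0)^{\mp1}$. Their $q$-parts agree, because $\iota_w$ preserves $U$. They are therefore trivial by Lemma 4.1.

There is a split point exactly when $|t_0|<1$ and $2b=0$. This proves row B.

**Row C.** Here $|t_1|>1$ and $\omega=2\alpha\,dh/h$. By Proposition 3.4(2), the principal points are the disc $\xi_1:|h-1|\le|\pi/\alpha|$ and its image $\iota\xi_1$. They are distinct, each has multiplicity 1, and there is no split point.

An element of $I$ fixes them if it fixes $\pi$, and exchanges them otherwise. The group $I'$ fixes the point $h=1+\pi/\alpha$ and acts trivially on $X_{\xi_1}$.

Evaluate (4.1) at this point. The character $\kappa_{a+b}(h)$ is unramified, since $|h-1|=|\pi/\alpha|$. Moreover $a-b$ has order prime to $q$, and $|(h-1)/(h-t)|=|t_1|^{-1}$. So $\xi_1$ contributes $\kappa_b(t)^{-1}\kappa_{a-b}(t_1)^{-1}$. By Lemma 4.1, $\iota\xi_1$ contributes the inverse character.

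**Rows D and E.** In all remaining cases $\alpha\ne\pm\beta$, and §4.2 shows that $\Gamma$ has no étale point. In particular $\mathcal T=0$. We check that Proposition 3.4 applies.

- If $q\ge7$, every partial sum of residues lies in $\mathbb Z[1/q]\cap(-1,1)$, so hypothesis (1) holds.
- If $\alpha\beta=0$, hypothesis (2) holds with $f_0=U$ or $W$, of degree 2.
- Otherwise, by $(*)$, we may take $f_0=U^{q\alpha}W^{q\beta}$. Its degree is $2\max\{\pm q\alpha,\pm q\beta\}<q$.

By (4.2), the zeros of $\omega$ are the points $c_\pm$ with $(x,y)=\pm(\alpha/z,-\beta/z)$. Either one principal disc contains both, or there are two principal discs containing one each.

To separate these cases, put $s=\sqrt t$, $\varrho=(1-s)/(1+s)$ and $h_1=(h-s)/(h+s)$. Then $\iota$ negates $h_1$, the set $S$ becomes $\{\pm1,\pm\varrho\}$, and
$$\omega=\frac4{1+s}\cdot\frac{(\alpha s+\beta)h_1^2+(\alpha s-\beta)\varrho}{(1-h_1^2)(h_1^2-\varrho^2)}\,dh_1.$$

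A single principal disc is stable under $\iota$. For one choice of $s$ it therefore has the form $|h_1|\le\rho$ with $\rho<\min(1,|\varrho|)$. The zeros satisfy $h_1^2=\varrho(\beta-\alpha s)/(\beta+\alpha s)$, and $\min(|\varrho|,|\varrho|^{-1})=|1-t|$. So they lie in a disc of this form, for some choice of $s$, exactly when $|z|<|\beta|$.

In that case $|\beta+\alpha s|=|\beta|$. On the discs of this form containing the zeros,
$$\|\omega\|=|\beta|\,|1+s|\,|1-s|^{-2}\rho^3.\tag{4.3}$$
On the smallest of them, (4.3) equals $|z^3(1-t)/\beta^2|$. So there is a single principal disc exactly in row D.

**Row D.** Here $\alpha\beta(\alpha^2-\beta^2)\ne0$, so $q\ge5$ by $(*)$. Also $s\in K^{\rm unr}$, because $s\alpha/\beta\equiv1$. Inertia fixes the point $h_1=0$, at which $U=W=-1$. It acts on the residue line through a character $\theta$.

The reduction of $\omega/\pi$ is invariant and has a pole of order 4, so $\theta^3=1$. Setting (4.3) equal to $|\pi|$ shows that $\rho^6$ equals $|\pi^2\beta(1-t)|$ up to cubes in $|K^\times|$. Hence $\theta=\kappa_{1/3}(\pi^2\beta(1-t))^{\pm1}$. Theorem 3.2 gives the trace $\kappa_a(-1)\kappa_b(-1)(\theta+\theta^{-1})$, as required.

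**Row E.** An element of $I$ fixes $c_\pm$ if it fixes $\pi z$, and exchanges them otherwise. At $c_+$ we have $(U,W)=(U_0,W_0)$.

Let $T$ be a coordinate vanishing at $c_+$, with pole in $S$, such that $dT=dx/y$ at $c_+$. There
$$d(\alpha y+\beta x)=-(1-t)z\,\frac{dx}y,\qquad 1-x^2=\frac{\beta^2-\alpha^2}{(1-t)z^2}.$$
Thus (4.2) gives
$$\omega/\pi=(HT+\cdots)\,dT,\qquad H=\frac{2(1-t)^2z^3}{\pi(\alpha^2-\beta^2)}.$$

The reduction of $\sqrt H\,T$ is a coordinate on the residue line of the principal disc containing $c_+$. The group $I'$ multiplies it by
$$\theta=\epsilon_a\epsilon_b\,\kappa_{1/2}(H)=\epsilon_a\epsilon_b\,\kappa_{1/2}((\alpha^2-\beta^2)\pi z).$$
By Theorem 3.2(1) and (2), this disc contributes $\theta\,\kappa_a(U_0)\kappa_b(W_0)=\lambda$. By Lemma 4.1, the other disc contributes $\lambda^{-1}$. $\square$

### 4.4. Conductor exponents at even places

*Proof of Theorem 1.5.* By (1.1) we may take $a=\frac14$ when $m=4$. Put $\alpha=\frac14$ in this case and $\alpha=\frac12$ otherwise, so that $t_0=t(\alpha^*)^2$. When $\alpha=\frac12$, the relations (1.1) exchange cases (1) and (2) under $t\mapsto1/t$, compatibly with $E$. So in that case we may assume $|t|\le1$.

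We have $V_{\alpha,0}(t)\cong V_\ell(E)$. For $\alpha=\frac12$ this is (4.1). For $\alpha=\frac14$, the quotient $Y/\iota_u$ is $y^2=(x^2-2)^2-4t$, which is an unramified double cover of $E$.

The cover for $(\alpha,0)$ is the 2-part of the cover for $(a,b)$. The two covers therefore have the same depth and the same set $\mathcal P$, with the same action of $I$ on residue lines. Their characters $\chi_B$ differ by a factor of odd order. This factor depends only on $|W|$ and, when $m\ne4$, on $|U|$.

Let $\xi$ be a principal point outside $\Gamma$. The involution $\iota_w$ acts as $-1$ on $V_{\alpha,0}$, because the quotient by it is the $u$-line. So it fixes each non-zero summand $H_1(Y_\xi)_\chi$, and hence fixes $\xi$. This forces $|W|_\xi=1$.

If $\alpha=\frac12$, the curve has genus one, so there is at most one such $\xi$. It is fixed by $\iota_u$, and $|U|_\xi=1$. In both cases the odd factor at $\xi$ is trivial.

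Now consider $\Gamma$. The legs contain no étale point. If $|t|>1$, then $\alpha=\frac14$, and (D3) excludes the central segment as well. If $|t|=1$, then $|U|=|W|=1$ on the central segment, and the two covers have the same split points.

If $|t|<1$, we use Lemma 4.2(2), noting that $|U|=1$ and $|W|=\rho^2/|t|$ on the segment. If $b=0$ or $|t_0|\ge1$, the odd factors are again trivial and the split points are the same. In all these cases Theorem 3.2 gives $V|_I\cong V_\ell(E)|_I$.

Finally, let $b\ne0$ and $|t_0|<1$. The principal points are the two ends of the étale segment. Each is fixed by $I$ and contributes one character. For $E$ the open segment is split, so $E$ is a twist of a Tate curve and both characters equal $\eta$. For $V$ they are multiplied by $\kappa_b(t_0)^{\pm1}$, since $|W|=|t_0|^{\pm1}$ at the ends. There is no split point for $V$, because $2b\ne0$. $\square$

### 4.5. Numerical values

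**Proposition 4.3.** Suppose that $q^2$ divides neither $m$ nor $n$. Put $\Theta=t$ in row C and $\Theta=U_0^{q\alpha}W_0^{q\beta}$ in row E. Let $d=\sup v(\Theta y^q-1)$, taken over $y\in K^{\rm unr}(z)^\times$. Then
$$\operatorname{Sw}(V)=2\max\Bigl\{0,\ \frac{q\,v(q)}{q-1}-d\Bigr\}.$$
Moreover $\mathfrak n(V)=2+\operatorname{Sw}(V)$ if $\operatorname{Sw}(V)>0$ or $I'\ne I$.

*Proof.* By Theorem 1.4, $V|_P$ is the sum of a faithful Kummer character of $\Theta^{1/q}$ and its inverse. Apply the classical conductor formula for Kummer extensions of degree $q$ over the tame extension $K^{\rm unr}(z,\zeta_q)$. Under a tame extension the Swan conductor is multiplied by the ramification index, and $\min\{d,qv(q)/(q-1)\}$ is unchanged.

For the last assertion, suppose that $V^I\ne0$. Since $\det V$ is trivial on $I$ and $I$ acts through a finite group, $I$ then acts trivially. This is impossible when $\operatorname{Sw}(V)>0$ or $I'\ne I$. $\square$

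*Proof of Corollary 1.7.* Here $v(r)=(r-1)/2$ and $v(\pi^2)=1$. If $v_r(1-t)\ge3$, we are in row A with $v(t_1)>0$ and $\lambda=1$.

If $t\equiv j^2/i^2$, we are in row D. Since $v(\pi^2\beta(1-t))=(3-r)/2$ is prime to 3, the character $\lambda$ is tamely ramified and $\mathfrak n(V)=2$.

In all other cases we are in row E, and $\operatorname{Sw}(V)=\max\{0,r-2d\}$.

- If $v_r(1-t)\in\{1,2\}$, then $\Theta-1$ has leading term $2(i\alpha-j\beta)/z$. So $d=(r-1)\,v_r(1-t)/4$.
- If $r\nmid v_r(t)$, then $v(U_0)=0$ and $v(W_0)=\pm v(t)$. So $d=0$.
- Otherwise $z\in\mathbb Q_r^{\rm unr}$, so $I'\ne I$, and $r\mid v_r(\Theta)$. Either $\Theta$ is an $r$-th power, or $d=(r-1)/2$. $\square$

## Appendix A. Compatibility with the hyperelliptic families

Let $r\ge5$ be prime, and define $D_r$ by $D_r(u+u^{-1})=u^r+u^{-r}$. Take $m=r$ and $n=1$ or $2$, and divide $Y$ by $\iota_u$. This shows that over $\mathcal K$ the curves
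$$y^2=(x+2)(D_r(x)+2-4t)\qquad\text{and}\qquad y^2=D_r(x)+2-4t$$
have Tate modules
$$\bigoplus_kV_{k/r,\,0}(t)\qquad\text{and}\qquad\bigoplus_kV_{k/r,\,1/2}(t)\otimes\kappa_{1/2}(t),$$
where $1\le k\le(r-1)/2$. For a solution of $A^p+B^p=C^r$, put $t=A^p/C^r$. The curve $C_r^+$ of [ACKMM] is the first curve, and $C_r^-$ is the twist of the second by $C$.

For a solution of $A^r+B^r=C^p$, put $t=-B^r/A^r$. The substitution $x=u-AB/u$, $h=u^r/A^r$ turns $C_r$ into $y^2=A^r(h-1)(h-t)/h$. The involution with quotient $C_r$ differs from $\iota$ by $y\mapsto-y$. So the Tate module of $C_r$ is
$$\bigoplus_kV_{k/r+1/2,\ k/r}(t)\otimes\epsilon_a\,\kappa_{1/2}(A).$$

At the odd bad places away from $r$, rows A and B give the exponent 1 for each summand. At the place above $r$ we obtain the following.

- For $C_r$, rows A and C give 2.
- For $C_r^\pm$ with $r\mid AB$, rows A and B give 2, except that $C_r^+$ has exponent 1 when $r\mid A$.
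- For $C_r^\pm$ with $r\nmid AB$, Proposition 4.3 gives 2 or 3, according as $\Theta$ is or is not an $r$-th power.

Multiplying by $(r-1)/2$ gives the values in the main theorem of [ACKMM] over $\mathcal K$.
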